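\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{assumptions}{The Assumptions}
\setlist[enumerate]{label=\textup{(\roman*)}}
\DeclareMathOperator{\post}{post}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\inte}{inte}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fb}{\mathfrak b}
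\newcommand{\fw}{\mathfrak w}
\newcommand{\fc}{\mathfrak c}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\amin}{\alpha_{\min}}
\newcommand{\amax}{\alpha_{\max}}

\begin{document}

\title[Arbitrary subsystems and exact large deviations]
{Thermodynamic formalism for arbitrary subsystems of expanding Thurston maps
and exact large deviation asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Shi, and Zhang proved a Variational Principle and the existence of
equilibrium states for strongly irreducible subsystems of expanding Thurston
maps and H\"older potentials, and deduced an exponential upper bound for large
deviations. We treat every subsystem associated with an invariant Jordan curve.
We compute its pressure for all continuous potentials, determine when the
Variational Principle holds and when all continuous potentials have equilibrium
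states, and show that a H\"older potential always has one or two ergodic
equilibrium states. We then replace the large deviation bound by an asymptotic
formula with a power-saving error, valid for every expanding Thurston map and
every H\"older observable that is not co-homologous to a constant. Examples show
that the saving has the correct order as the H\"older exponent tends to zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Thurston maps are the branched self-coverings of the $2$-sphere, of degree at
least two, whose critical orbits are finite. They serve as topological models of
postcritically-finite rational maps. The expanding ones were studied by M.~Bonk
and D.~Meyer \cite{BM} and by P.~Ha\"issinsky and K.M.~Pilgrim \cite{HP}. In
Sullivan's dictionary they stand opposite the hyperbolic groups whose boundary is
a sphere. Such a map comes with a class of visual metrics and a sequence of finer
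and finer tilings of the sphere.

Z.~Li, X.~Shi, and Y.~Zhang \cite{LSZ} introduced \emph{subsystems}, obtained by
restricting the map to some of the tiles of level one. The resulting invariant
sets include Sierpi\'nski carpets and gaskets. They defined a pressure by summing
over tiles. For strongly irreducible subsystems and H\"older potentials, they
proved that this pressure satisfies the Variational Principle and that an
equilibrium state exists \cite[Theorem~1.1]{LSZ}. Li and Shi \cite{LS2} proved
uniqueness under the stronger hypothesis of strong primitivity.

For the map itself, Li \cite{Li18} established the existence and uniqueness of
equilibrium states for H\"older potentials. In the absence of periodic critical
points, he obtained existence for all continuous potentials \cite{Li15}. T.~Das,
F.~Przytycki, G.~Tiozzo, M.~Urba\'nski, and A.~Zdunik \cite{DPTUZ} proved a
central limit theorem and logarithmic large deviation estimates, and level-$2$
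large deviation principles appear in \cite{Li15,LSent}. The second main result of
\cite{LSZ} bounds the measure of a deviation set by $C_\alpha e^{-nI(\alpha)}$,
where $I$ is the rate function. Asymptotic formulas with finer resolution are
known for periodic orbits: see Li and T.~Zheng \cite{LZb} and Li and Shi
\cite{LS3}. These rest on a strong non-integrability condition on the potential.

In this paper we remove all irreducibility hypotheses from
\cite[Theorem~1.1]{LSZ}. We also find the exact asymptotics behind the large
deviation bound, with an error term and with no non-integrability condition.

\subsection{Main results}

There are two groups of results, one on subsystems and one on large deviations.

\subsubsection*{Variational Principle and equilibrium states}

Let $f\colon S^2\to S^2$ be an expanding Thurston map and $\CC$ a Jordan curve
with $\post f\subseteq\CC$ and $f(\CC)\subseteq\CC$. An \emph{$n$-tile} is the
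closure of a component of $S^2\smallsetminus f^{-n}(\CC)$. The two $0$-tiles are
denoted by $X^0_\fb$ and $X^0_\fw$. A $1$-tile $X$ has a \emph{position} and a
\emph{color} in $\{\fb,\fw\}$, defined by $X\subseteq X^0_{\pos X}$ and
$f(X)=X^0_{\col X}$.

A non-empty set $\fX$ of $1$-tiles defines the \emph{subsystem}
$F=f|_{\bigcup\fX}$. Let $\mathfrak D^n$ be the set of \emph{$n$-tiles of $F$},
that is, the $n$-tiles $X$ with $f^j(X)\subseteq\bigcup\fX$ for $0\le j<n$. The
\emph{tile maximal invariant set} and the \emph{pressure} of $F$ are
\[
\Omega=\bigcap_{n\ge1}\bigcup\mathfrak D^n,\qquad
P(F,\varphi)=\liminf_{n\to\infty}\frac1n\log\sum_{X\in\mathfrak D^n}
\exp\Bigl(\sup_X S_n\varphi\Bigr),
\]
where $S_n\varphi=\sum_{j<n}\varphi\circ f^j$. The \emph{Variational Principle}
for $F$ and $\varphi$ is the identity
\begin{equation}\label{eq:VP}
P(F,\varphi)=\sup\Bigl\{h_\mu(F|_\Omega)+\int\varphi\dd\mu:
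\mu\in\mathcal M(\Omega,F|_\Omega)\Bigr\}.
\end{equation}
Its right-hand side is the classical pressure $P(F|_\Omega,\varphi)$.

View $\fX$ as a directed graph on $\{\fb,\fw\}$, in which $X$ is an edge from
$\pos X$ to $\col X$. The subsystem is \emph{irreducible} if there are edges in
both directions between the two vertices. In that case $\fX$ is its only
\emph{block}. Otherwise its blocks are the set of loops at $\fb$ and the set of
loops at $\fw$, whichever are non-empty. The subsystem is \emph{strongly
irreducible} if the interior of each $0$-tile contains, for each $\fc$, an
$n$-tile of $F$ mapped by $f^n$ onto $X^0_\fc$, for some $n\ge1$.

For a block $\fB$, let $\Omega_\fB$ be the tile maximal invariant set of
$f|_{\bigcup\fB}$ and $\rho(\fB)$ the spectral radius of the adjacency matrix of
$\fB$. We call $\fB$ \emph{collapsed} if $\Omega_\fB$ is finite. This can be read
off from the $1$-tiles (Lemma~\ref{lem:collapsed}). Put
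\[
\Delta(\fB)=\log\rho(\fB)\ \text{ if $\fB$ is collapsed},\qquad
\Delta(\fB)=0\ \text{ otherwise}.
\]
A collapsed block $\fB$ is \emph{shielded} if there is a second block, not
collapsed, at least $\card\fB$ of whose tiles meet $\Omega_\fB$. A \emph{critical
cycle} is a periodic orbit containing a critical point.

\begin{theorem}\label{thm:A}
Let $f$ be an expanding Thurston map, $\CC$ an $f$-invariant Jordan curve
containing $\post f$, and $F$ any subsystem with $\Omega\ne\emptyset$.
\begin{enumerate}
\item For every $\varphi\in C(S^2)$, with maxima taken over the blocks of $F$,
\[
P(F,\varphi)=\max_\fB\bigl\{P(f|_{\Omega_\fB},\varphi)+\Delta(\fB)\bigr\},\qquad
P(F|_\Omega,\varphi)=\max_\fB P(f|_{\Omega_\fB},\varphi).
\]
\item The Variational Principle \eqref{eq:VP} holds for all $\varphi\in C(S^2)$
if and only if every block with $\Delta(\fB)>0$ is shielded. In particular, it
holds if $f$ has no periodic critical points, if $F$ is irreducible and $\Omega$
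is infinite, or if $F$ is strongly irreducible.
\item Let $\varphi$ be H\"older continuous for a visual metric. Each
$f|_{\Omega_\fB}$ has a unique equilibrium state $\mu_\fB$ for $\varphi$, which
is ergodic with support $\Omega_\fB$. The equilibrium states of $F|_\Omega$ are
the convex combinations of those $\mu_\fB$ for which
$P(f|_{\Omega_\fB},\varphi)$ is maximal. Thus an equilibrium state always exists,
at most two are ergodic, and there is only one if $F$ is irreducible.
\item The map $F|_\Omega$ has an equilibrium state for every $\varphi\in C(S^2)$
if and only if, for each non-collapsed block $\fB$ and each critical cycle
$\Gamma$, at most $e^{o(n)}$ of the $n$-tiles of $f|_{\bigcup\fB}$ meet $\Gamma$.
\end{enumerate}
\end{theorem}

The correction $\Delta$ is needed: Example~\ref{ex:fail} gives an irreducible
subsystem for which \eqref{eq:VP} fails for every potential. For $F=f$,
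part~(iv) gives a converse to the existence theorem of \cite{Li15}. It also
strengthens, for maps with an invariant curve, the failure of upper
semi-continuity of entropy found in \cite{LSent}.

\subsubsection*{Large deviation asymptotics}

No invariant curve is needed here. Let $d$ be a visual metric for $f$ with
expansion factor $\Lambda$, and let $\phi,\psi\in C^{0,\beta}(S^2,d)$ be real.
Assume that $\psi$ is not \emph{co-homologous to a constant}, that is, not of the
form $c+u\circ f-u$ with $u\in C(S^2)$. Write $\mu_\phi=u_\phi m_\phi$ for the
equilibrium state of $\phi$, where $u_\phi$ and $m_\phi$ are the eigenfunction
and eigenmeasure of the Ruelle operator (Theorem~\ref{thm:Li}).

Let $\gamma=\int\psi\dd\mu_\phi$, and let $[\amin,\amax]$ be the range of
$\int\psi\dd\mu$ over the $f$-invariant probability measures. Put
$p(\xi)=P(f,\phi+\xi\psi)$. For $\alpha\in(\amin,\amax)$ there is a unique
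$\xi=\xi(\alpha)$ with $p'(\xi)=\alpha$ (Proposition~\ref{prop:rate}). Define
\[
I(\alpha)=\xi\alpha-p(\xi)+p(0),\qquad v=\sqrt{p''(\xi)},\qquad
\kappa=\int u_{\phi+\xi\psi}\dd m_\phi\int u_\phi\dd m_{\phi+\xi\psi}.
\]
The deviation set $E_n(\alpha)$ is $\{S_n\psi\ge n\alpha\}$ if $\alpha\ge\gamma$
and $\{S_n\psi\le n\alpha\}$ if $\alpha<\gamma$. Finally, let
$M(\lambda)=(2\pi)^{-1/2}\int_0^\infty e^{-\lambda y-y^2/2}\dd y$.

\begin{theorem}\label{thm:B}
Let $f$, $d$, $\phi$, $\psi$ be as above and let $J\subseteq(\amin,\amax)$ be a
compact interval. Let $\delta\in(0,1/2]$ satisfy
\begin{equation}\label{eq:delta}
\delta<\frac{\beta\log\Lambda}{\Theta},\qquad\text{where}\quad
\Theta=\log\deg f+\max_{\alpha\in J}\osc\bigl(\phi+\xi(\alpha)\psi\bigr).
\end{equation}
Then the following hold as $n\to\infty$, uniformly in $\alpha\in J$.
\begin{enumerate}
\item We have
\[
\mu_\phi(E_n(\alpha))=\kappa\,M\bigl(|\xi|v\sqrt n\bigr)\,e^{-nI(\alpha)}
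\bigl(1+O(n^{-1/2}+|\xi|n^{-\delta})\bigr).
\]
In particular, if $\gamma\notin J$, then
\begin{equation}\label{eq:BR}
\mu_\phi(E_n(\alpha))=\frac{\kappa}{|\xi|v\sqrt{2\pi n}}\,e^{-nI(\alpha)}
\bigl(1+O(n^{-\delta})\bigr).
\end{equation}
\item Uniformly over the subintervals $U$ of a fixed bounded interval,
\[
\mu_\phi\{S_n\psi-n\alpha\in U\}=\frac{\kappa\,e^{-nI(\alpha)}}{v\sqrt{2\pi n}}
\Bigl(\int_Ue^{-\xi s}\dd s+O(n^{-\delta})\Bigr).
\]
\end{enumerate}
\end{theorem}

For $\psi=\phi$, the function $I$ is the rate function of \cite{LSZ}. So the
bound $C_\alpha e^{-nI(\alpha)}$ of \cite[Theorem~1.2]{LSZ} exceeds the true
value by a factor of order $\sqrt n$ whenever $\alpha\neq\gamma$. Part~(i) also
covers moderate deviations, since $\alpha$ may tend to $\gamma$ with $n$.

Formulas of this shape go back to R.R.~Bahadur and R.~Ranga Rao \cite{BR}. For
uniformly hyperbolic systems, see \cite{PoS,PS,FH}, where the finer estimates
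require Diophantine or non-integrability hypotheses. Local limit theorems for
other classes of expanding and holomorphic maps are proved in \cite{DH2,BD}. The
leading term of \eqref{eq:BR} is what the classical spectral method leads one to
expect, in view of the non-lattice property found by Li and Zheng \cite{LZa}. The
main point of Theorem~\ref{thm:B} is that a power saving holds with no further
assumption on $\psi$. The next result limits how large that saving can be.

\begin{theorem}\label{thm:C}
Let $f$ be an expanding Thurston map with a visual metric $d$, and let $q\ge6$ be
an integer. There is a real $\phi\in C^{0,1/q}(S^2,d)$, not co-homologous to a
constant, with the following property for $\psi=\phi$. There are $c>0$, integers
$n_m\to\infty$, and numbers $\alpha_m\to\alpha_*=p'(-1)\in(\amin,\gamma)$ such
that, for all large $m$,
\[
\mu_\phi\{S_{n_m}\phi=n_m\alpha_m\}\ge
c\,n_m^{-1/(q-3)}\,\mu_\phi(E_{n_m}(\alpha_m)).
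\]
Consequently, no sequence of continuous functions of $\alpha$ approximates
$\mu_\phi(E_n(\alpha))$ with relative error $o(n^{-1/(q-3)})$ uniformly in a
neighborhood of $\alpha_*$.
\end{theorem}

Near $\alpha_*$, condition \eqref{eq:delta} allows any
$\delta<\log\Lambda/(q\log\deg f)$. Hence the linear dependence on $\beta$ in
\eqref{eq:delta} is the right one as $\beta\to0$. We do not determine the best
constant.

\subsubsection*{Applications to rational maps}

A postcritically-finite rational map without periodic critical points is an
expanding Thurston map. Its chordal and visual metrics have the same H\"older
functions, up to a change of exponent \cite[Section~3.2]{LSZ}. This gives the
following.

\begin{corollary}
Let $f$ be a postcritically-finite rational map of degree at least two without
periodic critical points. For every $f$-invariant Jordan curve containing
$\post f$, every subsystem with $\Omega\ne\emptyset$, and every continuous
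potential, \eqref{eq:VP} holds and the supremum is attained. Moreover, the
conclusions of Theorem~\ref{thm:B} hold, for some $\delta>0$, whenever $\phi$ and
$\psi$ are H\"older continuous for the chordal metric and $\psi$ is not
co-homologous to a constant.
\end{corollary}

\subsection{Strategy and organization of the paper}

For Theorem~\ref{thm:A} we code a subsystem by paths in the graph $\fX$. This is
a restriction of the tile coding in \cite{LZa}. An ergodic measure can lose
entropy under the coding only if it is sent onto a critical cycle; compare the
analysis of a different coding in \cite{DPTUZ}. For the equilibrium state of a
block, which has full support, this forces the whole block to collapse. The
potential without an equilibrium state in part~(iv) comes from a variant of
R.B.~Israel's convexity argument \cite{Is}.

For Theorem~\ref{thm:B} we work directly on the sphere. The main step bounds the
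twisted Ruelle operators at all non-zero frequencies. We follow the scheme of
D.~Dolgopyat \cite{Do}, in which the absence of cancellation produces approximate
eigenfunctions. He excludes these by a Diophantine condition. We instead lift
their arguments to real functions on the simply connected sphere, and integrate
against two invariant measures with different averages of $\psi$. The passage
from there to tail estimates is the method of \cite{BR}. The example in
Theorem~\ref{thm:C} uses a Cantor function, as Dolgopyat and Y.~Hafouta
\cite{DH1} did to limit the order of Edgeworth expansions for Markov chains.

Sections~\ref{sec:not}--\ref{sec:ass} contain notation, background, and standing
assumptions. Section~\ref{sec:sub} sets up the coding, and Section~\ref{sec:tf}
proves Theorem~\ref{thm:A}. Theorems~\ref{thm:B} and~\ref{thm:C} are proved in
Section~\ref{sec:ld}.

\section{Notation}\label{sec:not}

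We write $C(S^2)$ for the real continuous functions on $S^2$,
$\osc_Yu=\sup_Yu-\inf_Yu$, and $\osc u=\osc_{S^2}u$. Let $\HH$ be the Banach
algebra of complex $\beta$-H\"older functions on $(S^2,d)$, with seminorm
$|u|_\beta$ and norm $\|u\|=\|u\|_\infty+|u|_\beta$. The set of $g$-invariant
Borel probability measures on $Y$ is $\mathcal M(Y,g)$. For such a measure,
$P_\mu(\varphi)=h_\mu(g)+\int\varphi\dd\mu$. The invariant measure on a periodic
orbit $\Gamma$ is $\mu_\Gamma$. The local degree of $f$ at $y$ is $\deg_f(y)$,
and $\inte X$ is the interior of a cell $X$. The letters $C$ and $c$ denote
positive constants that may change from line to line.

\section{Preliminaries}

\subsection{Thermodynamic formalism}

We use the following standard facts about continuous maps of compact metric
spaces; see \cite{Wa,PU}.
\begin{enumerate}[label=(F\arabic*)]
\item The pressure is $P(g,\varphi)=\sup_\mu P_\mu(\varphi)$, and the maximizers
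are called equilibrium states. The pressure is $1$-Lipschitz in $\varphi$ for the
uniform norm, and $P_\mu(\varphi)$ is affine in $\mu$.
\item Under a continuous surjective factor map, every invariant measure has an
invariant lift, and push-forward does not increase entropy.
\item On a subshift, pressure can be computed from cylinders, and entropy is
upper semi-continuous. Hence every continuous potential has an ergodic
equilibrium state.
\item On an irreducible one-sided subshift of finite type, a H\"older potential
has a unique equilibrium state. It is ergodic and has full support.
\end{enumerate}

Two further results are needed. \emph{Ekeland's principle} \cite{Ek} says that if
$G$ is continuous and bounded below on a Banach space, then there is $\varphi$
with $G(\varphi+g)\ge G(\varphi)-\|g\|/2$ for all $g$. \emph{Esseen's inequality}
\cite[Chapter~V, Theorem~2]{Pe} concerns a distribution function $G$ and a
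differentiable function $H$ of bounded variation with $H(-\infty)=0$ and
$H(+\infty)=1$. If $\widehat G$ and $\widehat H$ are their Fourier--Stieltjes
transforms and $\tau_0>0$, then, with an absolute constant $C$,
\begin{equation}\label{eq:Esseen}
\sup|G-H|\le\int_{-\tau_0}^{\tau_0}
\frac{|\widehat G(\tau)-\widehat H(\tau)|}{|\tau|}\dd\tau
+\frac{C\sup|H'|}{\tau_0}.
\end{equation}

\subsection{Thurston maps}

Let $f$ be an expanding Thurston map and $\CC$ any Jordan curve containing
$\post f$. The $n$-tiles are the $2$-cells of a cell decomposition of $S^2$ with
$1$-skeleton $f^{-n}(\CC)$ and vertex set $f^{-n}(\post f)$. The color of an
$n$-tile $X$ is the $\fc$ with $f^n(X)=X^0_\fc$. The following facts are in
\cite[Chapters~5, 8, and~12]{BM}.
\begin{enumerate}[label=(T\arabic*)]
\item The map $f^k$ sends each $(n+k)$-cell homeomorphically onto an $n$-cell.
Conversely, a topological cell that $f^k$ sends homeomorphically onto an $n$-cell
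is an $(n+k)$-cell. If $X$ is an $n$-tile and $f^k(y)\in\inte X$, then $y$ lies
in exactly one $(n+k)$-tile that is mapped onto $X$.
\item The interior of an $n$-edge meets exactly two $n$-tiles. They contain the
edge and have different colors.
\item For a visual metric with expansion factor $\Lambda>1$ there is $C_0\ge1$
such that $n$-tiles have diameter at most $C_0\Lambda^{-n}$, and disjoint
$n$-tiles are at distance at least $C_0^{-1}\Lambda^{-n}$.
\item If $f(\CC)\subseteq\CC$, then the decomposition of level $n+1$ refines that
of level $n$.
\end{enumerate}
As in \cite[Section~7.2]{LSZ}, we use unions of two $n$-tiles with a common edge,
and call them \emph{$n$-pairs}. The $n$-pairs cover $S^2$. Each $n$-pair $Q$ is
connected and satisfies $f^n(Q)=S^2$, and $f^j(Q)$ has diameter at most
$2C_0\Lambda^{j-n}$ for $0\le j\le n$.

\begin{lemma}\label{lem:count}
Let $X$ be an $m$-tile and $x\in X$. As $X'$ runs over the $(m+n)$-tiles with
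$f^n(X')=X$, the point $(f^n|_{X'})^{-1}(x)$ runs over $f^{-n}(x)$ and takes each
value $y$ exactly $\deg_{f^n}(y)$ times. In particular, a point $y$ lies in at
most $2\deg_{f^n}(y)$ tiles of level $n$.
\end{lemma}

\begin{proof}
For $x\in\inte X$ this is (T1), since then $x\notin\post f$. In general, take
$x_k\in\inte X$ with $x_k\to x$. For large $k$, exactly $\deg_{f^n}(y)$ preimages
of $x_k$ lie near $y$, and $(f^n|_{X'})^{-1}(x_k)\to(f^n|_{X'})^{-1}(x)$. For the
last assertion, take $m=0$.
\end{proof}

The \emph{Ruelle operator} of a potential $\varphi$ is
$\LL_\varphi u(x)=\sum_{y\in f^{-1}(x)}\deg_f(y)e^{\varphi(y)}u(y)$. We record
the results of \cite[Sections~5 and~6]{Li18} that we need.

\begin{theorem}[Z.~Li]\label{thm:Li}
Let $\varphi\in C^{0,\beta}(S^2,d)$ be real and put $P=P(f,\varphi)$. There are a
probability measure $m_\varphi$ and a positive $u_\varphi\in C^{0,\beta}(S^2,d)$
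with
\[
\LL_\varphi^*m_\varphi=e^Pm_\varphi,\qquad
\LL_\varphi u_\varphi=e^Pu_\varphi,\qquad \int u_\varphi\dd m_\varphi=1.
\]
The measure $\mu_\varphi=u_\varphi m_\varphi$ is the unique equilibrium state for
$\varphi$, and it has full support. The operator
$\NN u=e^{-P}u_\varphi^{-1}\LL_\varphi(u_\varphi u)$ satisfies
$\NN^nu(x)\to\int u\dd\mu_\varphi$ for all $u\in C(S^2)$ and $x\in S^2$.
\end{theorem}

Since $e^P=\int\LL_\varphi1\dd m_\varphi$, we have
\begin{equation}\label{eq:Pbounds}
\log\deg f+\min\varphi\le P(f,\varphi)\le\log\deg f+\max\varphi.
\end{equation}

\section{The Assumptions}\label{sec:ass}

For later reference we list the hypotheses in force.

\begin{assumptions}\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item $f$ is an expanding Thurston map, $d$ is a visual metric with expansion
factor $\Lambda$, and $\CC$ is a Jordan curve containing $\post f$.
\item $f(\CC)\subseteq\CC$, and $F=f|_{\bigcup\fX}$ is a subsystem with
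$\Omega\ne\emptyset$.
\item $\beta\in(0,1]$, the functions $\phi,\psi\in C^{0,\beta}(S^2,d)$ are real,
and $\psi$ is not co-homologous to a constant.
\end{enumerate}
\end{assumptions}

We assume (1) and (2) in Sections~\ref{sec:sub} and~\ref{sec:tf}, and (1) and (3)
in Section~\ref{sec:ld}.

\section{Subsystems}\label{sec:sub}

In Subsection~\ref{sub:coding} we represent $F$ as a factor of a subshift of
finite type and compare entropies. In Subsection~\ref{sub:collapsed} we describe
the collapsed blocks.

\subsection{Coding by tiles}\label{sub:coding}

A \emph{word} is a string $w=X_0\cdots X_{n-1}$ of $1$-tiles with
$\col X_j=\pos X_{j+1}$. Put $\tau_X=(f|_X)^{-1}$,
$\tau_w=\tau_{X_0}\circ\dots\circ\tau_{X_{n-1}}$, and
$T_w=\tau_w(X^0_{\col X_{n-1}})$. By (T1), $T_w$ is an $n$-tile. It is contained
in the tile of each prefix of $w$, and $f^j(T_w)=T_{X_j\cdots X_{n-1}}$.

Let $\Sigma$ be the space of infinite words with letters in $\fX$, with the shift
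$\sigma$. Define $\Sigma_\fB$ likewise for a block $\fB$; it is an irreducible
subshift of finite type with entropy $\log\rho(\fB)$. By (T3), the tiles of the
prefixes of $\omega\in\Sigma$ shrink to a point $\chi(\omega)$. The map $\chi$ is
H\"older continuous and $\chi\circ\sigma=f\circ\chi$.

\begin{lemma}\label{lem:coding}
The map $w\mapsto T_w$ is a bijection from the words of length $n$ with letters
in $\fX$ onto $\mathfrak D^n$. Moreover, $\chi(\Sigma)=\Omega$ and
$\chi(\Sigma_\fB)=\Omega_\fB$. Every invariant measure on $\Sigma$ is
concentrated on $\bigcup_\fB\Sigma_\fB$, and for $\varphi\in C(S^2)$,
\begin{equation}\label{eq:up}
P(F,\varphi)=P(\sigma|_\Sigma,\varphi\circ\chi)
=\max_\fB P(\sigma|_{\Sigma_\fB},\varphi\circ\chi).
\end{equation}
\end{lemma}

\begin{proof}
Let $T$ be an $n$-tile. By (T4), for $j<n$ the tile $f^j(T)$ lies in a unique
$1$-tile $X_j$. These tiles form a word $w$ with $T\subseteq T_w$, so $T=T_w$,
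and $w$ is the only such word. Distinct $1$-tiles have disjoint interiors, so
$f^j(T)\subseteq\bigcup\fX$ if and only if $X_j\in\fX$. This proves the first
assertion.

Clearly $\chi(\Sigma)\subseteq\Omega$. If $x\in\Omega$, the words over $\fX$ with
$x\in T_w$ form an infinite set closed under taking prefixes. By K\"onig's lemma,
$x\in\chi(\Sigma)$. The same argument applies to each block.

A tile that belongs to no block occurs at most once in any word. By recurrence,
almost no sequence contains such a tile, for any invariant measure. The remaining
sequences lie in $\bigcup_\fB\Sigma_\fB$. With (F1), this gives the second
equality in \eqref{eq:up}.

Let $Z_n$ be the sum defining $P(F,\varphi)$, and let $Z_n^*$ be the
corresponding sum over the non-empty $n$-cylinders of $\Sigma$. Then
$Z_n^*\le Z_n$. The graph $\fX$ has two vertices and contains a cycle. So an
infinite path starts at every vertex that has an outgoing edge. Hence deleting
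the last letter of a word over $\fX$ leaves a prefix of a point of $\Sigma$. By
(T3) and uniform continuity, $\osc_TS_n\varphi=o(n)$ uniformly over the $n$-tiles
$T$. Thus $Z_n\le e^{o(n)}Z_{n-1}^*$, and (F3) gives the first equality.
\end{proof}

\begin{lemma}\label{lem:entropy}
Let $\nu\in\mathcal M(\Sigma,\sigma)$ be ergodic, and suppose that
$\mu=\chi_*\nu$ is not concentrated on a critical cycle. Then
$h_\nu(\sigma)=h_\mu(f)$.
\end{lemma}

\begin{proof}
By (F2) it suffices to show that $h_\nu(\sigma)\le h_\mu(f)$. If $\mu$ has an
atom, it is concentrated on a periodic orbit $\Gamma$ without critical points. By
Lemma~\ref{lem:count}, each point of $\Gamma$ lies in at most two $n$-tiles for
every $n$. So $\chi^{-1}(\Gamma)$ is finite and $h_\nu(\sigma)=0$.

Suppose that $\mu$ has no atoms. Let $\mathcal Q_n$ be the partition of $S^2$
into the $n$-vertices and the interiors of the $n$-edges and $n$-tiles. By (T1)
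and (T4), $\mathcal Q_n=\bigvee_{j<n}f^{-j}\mathcal Q_1$. The vertices have
measure zero, and every other element of $\mathcal Q_n$ meets at most two
$n$-tiles. Its preimage under $\chi$ therefore meets at most two $n$-cylinders.
So the $\nu$-entropy of the partition into $n$-cylinders is at most
$H_\mu(\mathcal Q_n)+\log2$. Divide by $n$ and let $n\to\infty$.
\end{proof}

\subsection{Collapsed blocks}\label{sub:collapsed}

The next lemma gives a finite test for collapse.

\begin{lemma}\label{lem:collapsed}
A block $\fB$ is collapsed if and only if there are points $x_\fc$, one for each
position $\fc$ occurring in $\fB$, such that
\begin{equation}\label{eq:collapse}
x_{\pos X}\in X\quad\text{and}\quad f(x_{\pos X})=x_{\col X}
\qquad\text{for all }X\in\fB.
\end{equation}
In this case these points form a single periodic orbit, which equals $\Omega_\fB$
and meets $T_w$ for every word $w$ over $\fB$. If also $\rho(\fB)>1$, this orbit
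is a critical cycle.
\end{lemma}

\begin{proof}
Assume \eqref{eq:collapse}. Then $\tau_X(x_{\col X})=x_{\pos X}$, so $T_w$
contains $x_{\pos X_0}$ for each word $w=X_0\cdots X_{n-1}$ over $\fB$. Hence
$\Omega_\fB$ consists of the points $x_\fc$. They form one periodic orbit because
$\fB$ is strongly connected.

Conversely, let $\Omega_\fB$ be finite. Let $A_\fc$ be the image under $\chi$ of
the sequences in $\Sigma_\fB$ that start at $\fc$. Take a long word $w$ over
$\fB$ ending at $\fc$. Then $\tau_w(A_\fc)\subseteq\Omega_\fB\cap T_w$ is a
single point, by (T3). As $\tau_w$ is injective, $A_\fc$ is a single point
$x_\fc$. Now \eqref{eq:collapse} follows from
$\tau_X(A_{\col X})\subseteq A_{\pos X}$.

If $\rho(\fB)>1$, the number of $n$-tiles meeting $\Omega_\fB$ is unbounded. By
Lemma~\ref{lem:count}, so is $\deg_{f^n}$ on $\Omega_\fB$. Thus $\Omega_\fB$
contains a critical point.
\end{proof}

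\begin{example}\label{ex:fail}
Let $x_*$ be a fixed critical point, and let $\fX$ consist of the $1$-tiles
containing $x_*$. Then $\mathfrak D^n$ consists of the $n$-tiles containing
$x_*$. Since $x_*\in\CC$, Lemma~\ref{lem:count} shows that there are
$2\deg_f(x_*)^n$ of them. So $\Omega=\{x_*\}$, and for every
$\varphi\in C(S^2)$,
\[
P(F,\varphi)=\varphi(x_*)+\log\deg_f(x_*)>\varphi(x_*)=P(F|_\Omega,\varphi).
\]
This occurs for the expanding Thurston map realizing the barycentric subdivision
rule \cite[Example~12.21]{BM}. There each $0$-tile contains one $1$-tile of each
color at $x_*$, so $F$ is irreducible.
\end{example}

\section{Thermodynamic formalism for subsystems}\label{sec:tf}

This section proves Theorem~\ref{thm:A}. We first treat one block, and then
combine the blocks.

\subsection{Pressures and equilibrium states for blocks}

\begin{proposition}\label{prop:block}
For each block $\fB$ and each $\varphi\in C(S^2)$,
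\begin{equation}\label{eq:block}
P(\sigma|_{\Sigma_\fB},\varphi\circ\chi)=P(f|_{\Omega_\fB},\varphi)+\Delta(\fB).
\end{equation}
If $\varphi$ is H\"older continuous, then $f|_{\Omega_\fB}$ has a unique
equilibrium state, which is ergodic with support $\Omega_\fB$.
\end{proposition}

\begin{proof}
If $\fB$ is collapsed, then $\Omega_\fB$ is a periodic orbit, and every invariant
measure on $\Sigma_\fB$ projects to $\mu_{\Omega_\fB}$. Both assertions follow
from (F1).

Suppose that $\fB$ is not collapsed and that $\varphi$ is H\"older continuous.
Let $\nu$ be the equilibrium state for $\varphi\circ\chi$ on $\Sigma_\fB$, given
by (F4). Then $\chi_*\nu$ is ergodic and its support is the infinite set
$\Omega_\fB$. By Lemma~\ref{lem:entropy} and (F2),
\[
P(\sigma|_{\Sigma_\fB},\varphi\circ\chi)=P_{\chi_*\nu}(\varphi)
\le P(f|_{\Omega_\fB},\varphi)\le P(\sigma|_{\Sigma_\fB},\varphi\circ\chi).
\]
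So \eqref{eq:block} holds and $\chi_*\nu$ is an equilibrium state. By (F2), any
equilibrium state on $\Omega_\fB$ lifts to one on $\Sigma_\fB$, and hence equals
$\chi_*\nu$. Finally, Lipschitz functions are dense in $C(S^2)$, so
\eqref{eq:block} extends to all continuous $\varphi$ by (F1).
\end{proof}

\subsection{Variational Principle and equilibrium states for subsystems}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(i) and (iii). The first formula in (i) combines \eqref{eq:up} and
\eqref{eq:block}. By (F2) and Lemma~\ref{lem:coding}, each invariant measure on
$\Omega$ is a convex combination of invariant measures on the sets $\Omega_\fB$.
Since $P_\mu(\varphi)$ is affine in $\mu$, we get the second formula in (i).
Together with Proposition~\ref{prop:block}, we also get (iii).

\smallskip
(ii) If there are two blocks $\fB$ and $\fB'$, both consist of loops, so
$\Sigma_\fB$ and $\Sigma_{\fB'}$ are full shifts. If moreover $\fB$ is collapsed,
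then $\Omega_\fB$ is a fixed point $x_*$ and $\Delta(\fB)=\log\card\fB$. Let $k$
denote the number of tiles of $\fB'$ containing $x_*$. Every sequence of such
tiles is sent to $x_*$ by $\chi$.

If $\fB$ is shielded by $\fB'$, then by \eqref{eq:block},
\[
P(f|_{\Omega_{\fB'}},\varphi)\ge\log k+\varphi(x_*)
\ge P(f|_{\Omega_\fB},\varphi)+\Delta(\fB).
\]
So if every block with $\Delta>0$ is shielded, the two maxima in (i) agree.

Conversely, let $\Delta(\fB)>0$ with $\fB$ not shielded, and put
$\varphi_s=-s\,d(\cdot,\Omega_\fB)$ for $s>0$. Then
$P(F,\varphi_s)\ge\Delta(\fB)$, while $P(f|_{\Omega_\fB},\varphi_s)=0$. If there
is a second block $\fB'$ and it is collapsed, then
$P(f|_{\Omega_{\fB'}},\varphi_s)\le0$. If it is not collapsed, then
$k<\card\fB$, and for large $s$,
\[
P(f|_{\Omega_{\fB'}},\varphi_s)\le\log\sum_{X\in\fB'}e^{-s\,d(X,x_*)}
<\log\card\fB=\Delta(\fB).
\]
In all cases \eqref{eq:VP} fails for $\varphi_s$ with $s$ large.

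By Lemma~\ref{lem:collapsed}, a block with $\Delta(\fB)>0$ collapses to a
critical cycle, which lies in $\CC$ and meets every tile of $f|_{\bigcup\fB}$.
This is impossible in each of the three special cases listed in (ii).

\smallskip
(iv) Let $\widehat\Sigma$ be the disjoint union of the spaces $\Sigma_\fB$ for
the non-collapsed blocks and the finite sets $\Omega_\fB$ for the collapsed ones.
With the obvious dynamics it is conjugate to a subshift, and it has a natural
equivariant map $\widehat\chi$ into $\Omega$. By (i) and \eqref{eq:block}, the
pressure of $\varphi\circ\widehat\chi$ equals $P(F|_\Omega,\varphi)$. We
abbreviate this number to $P(\varphi)$. For a critical cycle $\Gamma$, let
$h(\Gamma)$ be the topological entropy of $\widehat\chi^{-1}(\Gamma)$, taken to
be $0$ if this set is empty.

We claim that the counting condition in (iv) is equivalent to $h(\Gamma)=0$ for
all $\Gamma$. Fix a non-collapsed $\fB$ and put
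$Y=\Sigma_\fB\cap\chi^{-1}(\Gamma)$. The words $w$ over $\fB$ with
$T_w\cap\Gamma\ne\emptyset$ are closed under taking subwords. Let $b_n$ count
those of length $n$, and let $b_n^*\le b_n$ count the prefixes of length $n$ of
points of $Y$. Given $m$, K\"onig's lemma provides $k$ such that the first $m$
letters of any such word of length $m+k$ form a prefix of a point of $Y$. Hence
$b_{jm+k}\le(b_m^*)^j(\card\fB)^k$ for $j\ge1$. So $b_n$ and $b_n^*$ have the
same exponential growth rate, and the claim follows.

Suppose that $h(\Gamma)=0$ for all $\Gamma$. Given $\varphi\in C(S^2)$, take an
ergodic equilibrium state for $\varphi\circ\widehat\chi$ by (F3). Its
push-forward has the same entropy, either by Lemma~\ref{lem:entropy} or because
both entropies vanish. So the push-forward is an equilibrium state.

Now suppose that $h(\Gamma)>0$. The function $P(\varphi)-\int\varphi\dd\mu_\Gamma$
is continuous and non-negative on $C(S^2)$. Choose $\varphi$ by Ekeland's
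principle, and put $g_k=\max\{0,1-k\,d(\cdot,\Gamma)\}$. Then
\[
P(\varphi+g_k/k)\ge P(\varphi)+\tfrac1{2k}.
\]
Let $\nu_k$ be an equilibrium state for $(\varphi+g_k/k)\circ\widehat\chi$. Since
$P_{\nu_k}(\varphi\circ\widehat\chi)\le P(\varphi)$ and $g_k\le1$, we obtain
\[
\int g_k\circ\widehat\chi\dd\nu_k\ge\tfrac12,\qquad
P_{\nu_k}(\varphi\circ\widehat\chi)\ge P(\varphi)-\tfrac1k.
\]
Let $\nu$ be a limit point of $(\nu_k)$. It is an equilibrium state for
$\varphi\circ\widehat\chi$, by upper semi-continuity. Since $g_k$ decreases to
$\one_\Gamma$, we have $\nu(\widehat\chi^{-1}(\Gamma))\ge1/2$. The normalized
restriction of $\nu$ to $\widehat\chi^{-1}(\Gamma)$ is invariant, and it is an
equilibrium state by (F1). Hence
$P(\varphi)\le h(\Gamma)+\int\varphi\dd\mu_\Gamma$.

Put $\varphi'=\varphi-d(\cdot,\Gamma)$. Testing with measures on
$\widehat\chi^{-1}(\Gamma)$ gives
\begin{equation}\label{eq:noeq}
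P(\varphi')\ge h(\Gamma)+\int\varphi\dd\mu_\Gamma\ge P(\varphi).
\end{equation}
If $\mu$ were an equilibrium state for $F|_\Omega$ and $\varphi'$, then
$P(\varphi')\le P(\varphi)-\int d(\cdot,\Gamma)\dd\mu$. By \eqref{eq:noeq}, this
forces $\mu=\mu_\Gamma$. Then $P(\varphi')=\int\varphi\dd\mu_\Gamma$, which
contradicts \eqref{eq:noeq}. So $\varphi'$ has no equilibrium state.
\end{proof}

\section{Large deviation asymptotics for expanding Thurston maps}\label{sec:ld}

Subsection~\ref{sub:Ruelle} establishes a spectral gap on $\HH$, which we use in
Subsection~\ref{sub:rate} to study the rate function. Subsection~\ref{sub:key}
contains the key bound on twisted operators. Theorem~\ref{thm:B} is proved in
Subsection~\ref{sub:proofB} and Theorem~\ref{thm:C} in
Subsection~\ref{sub:proofC}.

\subsection{Twisted Ruelle operators}\label{sub:Ruelle}

Let $\varphi\in\HH$ be real and let $\NN$ be as in Theorem~\ref{thm:Li}. For
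$t\in\R$ put $\NN_tu=\NN(e^{it\psi}u)$. Then
\begin{equation}\label{eq:Nt}
\NN_t^nu(x)=\sum_{y\in f^{-n}(x)}\deg_{f^n}(y)\,W_n(y)\,e^{itS_n\psi(y)}u(y),
\qquad
W_n=\frac{e^{S_n\varphi-nP(f,\varphi)}\,u_\varphi}{u_\varphi\circ f^n}.
\end{equation}
For each $x$, the weights $\deg_{f^n}(y)W_n(y)$ add up to $1$. In particular,
$\|\NN_tu\|_\infty\le\|u\|_\infty$.

\begin{lemma}\label{lem:LY}
There is $A\ge1$ such that, for all $n\ge0$, $t\in\R$, and $u\in\HH$,
\[
|\NN_t^nu|_\beta\le A(1+|t|)\|u\|_\infty+A\Lambda^{-\beta n}|u|_\beta,
\qquad W_n\ge A^{-1}e^{-n(\log\deg f+\osc\varphi)}.
\]
The constant $A$ depends on $\varphi$ only through upper bounds for
$\|\varphi\|$, $\|u_\varphi\|$, and $\|1/u_\varphi\|_\infty$.
\end{lemma}

\begin{proof}
The bound on $W_n$ follows from \eqref{eq:Pbounds}. Let $x\ne y$, and let $m$ be
the largest level at which there are intersecting $m$-tiles $X\ni x$ and
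$Y\ni y$. By (T3) at level $m+1$, we have $d(x,y)\ge C_0^{-1}\Lambda^{-m-1}$.
Pick $z\in X\cap Y$. Lemma~\ref{lem:count}, applied to $X$, matches $f^{-n}(x)$
with $f^{-n}(z)$, counted with multiplicity, so that matched points share an
$(m+n)$-tile. Applied to $Y$, it matches $f^{-n}(z)$ with $f^{-n}(y)$ in the same
way. We obtain lists $(x_k)$ and $(y_k)$ of $f^{-n}(x)$ and $f^{-n}(y)$, with
multiplicity, such that
\[
d(f^j(x_k),f^j(y_k))\le2C_0\Lambda^{j-m-n}\le C\Lambda^{j-n}d(x,y),
\qquad0\le j\le n.
\]
Summing geometric series, we find that $|S_n\psi(x_k)-S_n\psi(y_k)|$ and
$|\log W_n(x_k)-\log W_n(y_k)|$ are at most $Cd(x,y)^\beta$. Hence
\[
|W_n(x_k)-W_n(y_k)|\le C\bigl(W_n(x_k)+W_n(y_k)\bigr)d(x,y)^\beta.
\]
Also $|u(x_k)-u(y_k)|\le C\Lambda^{-\beta n}|u|_\beta\,d(x,y)^\beta$. Insert
these bounds in \eqref{eq:Nt} and use $\sum_kW_n(x_k)=\sum_kW_n(y_k)=1$.
\end{proof}

\begin{corollary}\label{cor:gap}
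The number $e^{P(f,\varphi)}$ is a simple eigenvalue of $\LL_\varphi$ on $\HH$,
with spectral projection $u\mapsto u_\varphi\int u\dd m_\varphi$. The rest of the
spectrum lies in a disk of smaller radius centered at $0$.
\end{corollary}

\begin{proof}
The space $\HH_0=\{u\in\HH:\int u\dd\mu_\varphi=0\}$ is $\NN$-invariant. For
$u\in\HH_0$, the sequence $\NN^nu$ is equicontinuous and tends to $0$ pointwise,
hence uniformly. The unit ball of $\HH_0$ is totally bounded in the uniform norm,
and $\NN$ does not increase that norm. So the supremum $\epsilon_n$ of
$\|\NN^nu\|_\infty$ over this ball tends to $0$. Applying Lemma~\ref{lem:LY}
twice gives
$\|\NN^{2n}|_{\HH_0}\|\le(A+1)\epsilon_n+2A^2\Lambda^{-\beta n}\to0$. Thus
$\NN|_{\HH_0}$ has spectral radius less than $1$, while $\NN1=1$.
\end{proof}

\subsection{The rate function}\label{sub:rate}

\begin{lemma}\label{lem:quasi}
Let $\Xi\subseteq\R$ be a compact interval. On a complex neighborhood of $\Xi$,
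the function $p$ extends holomorphically and
\begin{equation}\label{eq:quasi}
\int e^{zS_n\psi}\dd\mu_\phi=e^{n(p(z)-p(0))}\kappa_n(z),
\end{equation}
where the $\kappa_n$ are holomorphic, uniformly bounded, and converge uniformly
at an exponential rate. At $\xi\in\Xi$ their limit is the positive number
$\int u_{\phi+\xi\psi}\dd m_\phi\int u_\phi\dd m_{\phi+\xi\psi}$. Moreover, one
constant $A$ in Lemma~\ref{lem:LY} works for all $\varphi=\phi+\xi\psi$ with
$\xi\in\Xi$.
\end{lemma}

\begin{proof}
The operators $\LL_{\phi+z\psi}=\LL_\phi(e^{z\psi}\,\cdot\,)$ on $\HH$ form an
entire family. Apply Corollary~\ref{cor:gap} and analytic perturbation theory
\cite[Chapter~VII]{Ka} at each point of $\Xi$. By compactness, on a neighborhood
of $\Xi$ we have
\[
e^{-np(z)}\LL_{\phi+z\psi}^n=\mathcal P_z+O(\theta^n)
\]
in operator norm, with $\theta<1$, and with $p$ and the rank-one projections
$\mathcal P_z$ holomorphic. For real $z$, the eigenvalue and the projection are
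those of Corollary~\ref{cor:gap}. Since $\LL_\phi^*m_\phi=e^{p(0)}m_\phi$,
identity \eqref{eq:quasi} holds with
\begin{equation}\label{eq:kappan}
\kappa_n(z)=e^{-np(z)}\int\LL_{\phi+z\psi}^nu_\phi\dd m_\phi
=\int\mathcal P_zu_\phi\dd m_\phi+O(\theta^n).
\end{equation}
Finally, $u_{\phi+\xi\psi}=\mathcal P_\xi1$ is positive and depends continuously
on $\xi$ in $\HH$. This gives the last assertion.
\end{proof}

\begin{proposition}\label{prop:rate}
We have $p'(\xi)=\int\psi\dd\mu_{\phi+\xi\psi}$ and $p''(\xi)>0$ for all
$\xi\in\R$. The map $p'$ is an increasing diffeomorphism of $\R$ onto
$(\amin,\amax)$, and $\xi(\alpha)$ has the sign of $\alpha-\gamma$. Furthermore,
\begin{equation}\label{eq:Legendre}
I(\alpha)=\max_{s\in\R}\{s\alpha-p(s)+p(0)\}
=\min\Bigl\{P(f,\phi)-P_\mu(\phi):\int\psi\dd\mu=\alpha\Bigr\}.
\end{equation}
\end{proposition}

\begin{proof}
Put $\varphi=\phi+\xi\psi$. Apply \eqref{eq:quasi} with $\varphi$ in place of
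$\phi$, and differentiate its logarithm at $z=0$. This gives
$p'(\xi)=\int\psi\dd\mu_\varphi$ and
$p''(\xi)=\lim\frac1n\int(S_n\bar\psi)^2\dd\mu_\varphi$, where
$\bar\psi=\psi-p'(\xi)$.

By Corollary~\ref{cor:gap}, the series $w=\sum_{n\ge1}\NN^n\bar\psi$ converges in
$\HH$. The function $g=\bar\psi+w-w\circ f$ satisfies $\NN g=0$. So the functions
$g\circ f^j$ are orthogonal in $L^2(\mu_\varphi)$, and
$p''(\xi)=\int g^2\dd\mu_\varphi$. If this were zero, then $g\equiv0$ by full
support, and $\psi$ would be co-homologous to a constant.

By (F1), $p(\xi)=\xi\amax+O(1)$ as $\xi\to+\infty$ and $p(\xi)=\xi\amin+O(1)$ as
$\xi\to-\infty$. Strict convexity now gives the assertions about $p'$ and the
first equality in \eqref{eq:Legendre}. If $\int\psi\dd\mu=\alpha$ and
$\xi=\xi(\alpha)$, then $P_\mu(\phi)+\xi\alpha\le p(\xi)$, with equality for
$\mu=\mu_{\phi+\xi\psi}$. This is the second equality.
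\end{proof}

\subsection{Key bounds}\label{sub:key}

Fix $J$ and $\Theta$ as in Theorem~\ref{thm:B}, and put
$K=\Theta/(\beta\log\Lambda)$. In this subsection and the next,
$\varphi=\phi+\xi(\alpha)\psi$ with $\alpha\in J$, and all constants are uniform
in $\alpha$.

\begin{proposition}[Key bound]\label{prop:key}
For every $t_0>0$ there is $c>0$ such that, for all $|t|\ge t_0$, $n\ge0$, and
$u\in\HH$,
\[
\|\NN_t^nu\|_\infty\le2\|u\|\exp\Bigl(-\frac{cn}{T^K\log T}\Bigr),
\qquad\text{where }T=2+|t|.
\]
\end{proposition}

\begin{proof}
Put $R=\amax-\amin$, which is positive by Proposition~\ref{prop:rate}, and set
\[
\eta=\min\{1,\,t_0R/12\},\qquad\epsilon=A^{-1}e^{-\Theta}(1-\cos\eta)<1/2.
\]
By (T3) there is $C_1$ such that $\osc_QS_n\psi\le C_1$ for all $n$ and all
$n$-pairs $Q$. Let $m$ be the least positive integer with
$3A^2T(2C_0\Lambda^{-m})^\beta\le\epsilon/2$. Then
\begin{equation}\label{eq:m}
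m\le\frac{\log T}{\beta\log\Lambda}+C.
\end{equation}
Let $\ell$ be the least integer with $\ell\ge m$, $\ell R>4\pi/t_0+4C_1$, and
$4A\Lambda^{-\beta\ell}\le1$. Then $\ell\le C\log T$.

Let $\mathcal B=\{u\in\HH:\|u\|_\infty\le1,\ |u|_\beta\le2AT\}$. Take
$u\in\mathcal B$ and write $u_j=\NN_t^ju$. By Lemma~\ref{lem:LY},
$\|u_j\|_\infty\le1$ and $|u_j|_\beta\le3A^2T$ for all $j$. Hence
\begin{equation}\label{eq:smallosc}
|u_j(x)-u_j(y)|\le\epsilon/2\quad
\text{whenever $x$ and $y$ lie in one pair of level at least $m$.}
\end{equation}

\smallskip
\emph{Claim.} There are $j\le2\ell$ and $x_0\in S^2$ with
$|u_j(x_0)|\le1-\epsilon$.

\smallskip
Suppose not. Since $S^2$ is simply connected, we can write
$u_j=|u_j|e^{i\vartheta_j}$ for $j\le2\ell$, with $\vartheta_j\in C(S^2)$. For
$j<2\ell$ put $g_j=\vartheta_j+t\psi-\vartheta_{j+1}\circ f$. Evaluate
$u_{j+1}=\NN_tu_j$ at $f(x)$, multiply by $e^{-i\vartheta_{j+1}(f(x))}$, and take
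real parts. This gives
\[
\epsilon>1-|u_{j+1}(f(x))|
=\sum_{y\in f^{-1}(f(x))}\deg_f(y)W_1(y)\bigl(1-|u_j(y)|\cos g_j(y)\bigr).
\]
All terms are non-negative and $W_1\ge A^{-1}e^{-\Theta}$. The term $y=x$
therefore gives $|u_j(x)|\cos g_j(x)>\cos\eta>0$, so $\cos g_j(x)>\cos\eta$. As
$g_j$ is continuous and $S^2$ is connected, $g_j$ stays within $\eta$ of a single
multiple of $2\pi$. Adding multiples of $2\pi$ to
$\vartheta_1,\vartheta_2,\dots$ in turn, we may assume that $|g_j|\le\eta$ for
all $j<2\ell$. Summing along orbits,
\begin{equation}\label{eq:phase}
\bigl|\vartheta_{j+\ell}\circ f^\ell-\vartheta_j-tS_\ell\psi\bigr|\le\ell\eta
\quad\text{on }S^2,\qquad j\in\{0,\ell\}.
\end{equation}

Let $Q$ be an $\ell$-pair. By \eqref{eq:smallosc} and $|u_j|>1/2$, the set
$u_j(Q)$ lies in an open half-plane bounded by a line through $0$. Since $Q$ is
connected, $\osc_Q\vartheta_j\le\pi$. Because $f^\ell(Q)=S^2$, restricting
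\eqref{eq:phase} to $Q$ yields
\[
\osc\vartheta_\ell,\ \osc\vartheta_{2\ell}\le\pi+C_1|t|+2\ell\eta.
\]
Now integrate \eqref{eq:phase}, with $j=\ell$, against invariant measures for
which $\psi$ has means $\amax$ and $\amin$. Subtracting the two results, we get
\[
\ell|t|R\le\osc\vartheta_{2\ell}+\osc\vartheta_\ell+2\ell\eta
\le2\pi+2C_1|t|+6\ell\eta.
\]
As $6\eta\le|t|R/2$, this gives $\ell R\le4\pi/t_0+4C_1$, contrary to the choice
of $\ell$. The claim is proved.

\smallskip
Let $Q$ be an $m$-pair containing $x_0$. By \eqref{eq:smallosc},
$|u_j|\le1-\epsilon/2$ on $Q$. Every point of $S^2$ has an $f^m$-preimage in $Q$.
So by \eqref{eq:Nt}, Lemma~\ref{lem:LY}, and \eqref{eq:m},
\[
\|u_{3\ell}\|_\infty\le\|u_{j+m}\|_\infty
\le1-\tfrac12\epsilon A^{-1}e^{-m\Theta}\le1-c_1T^{-K}
\]
for a constant $c_1\in(0,1/4]$. Moreover,
$|u_{3\ell}|_\beta\le AT+2A^2T\Lambda^{-3\beta\ell}\le\frac34\cdot2AT$. Hence
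$\NN_t^{3\ell}\mathcal B\subseteq(1-c_1T^{-K})\mathcal B$. Since $\mathcal B$
contains the unit ball of $\HH$, iteration gives
\[
\|\NN_t^nu\|_\infty\le\|u\|(1-c_1T^{-K})^{\lfloor n/3\ell\rfloor}
\qquad\text{for all }u\in\HH.
\]
The proposition follows because $\ell\le C\log T$.
\end{proof}

\subsection{Proof of the large deviation asymptotics}\label{sub:proofB}

For $\alpha\in J$ and $\xi=\xi(\alpha)$, define the probability measure
\begin{equation}\label{eq:tilt}
\mathrm d\nu_n=\kappa_n(\xi)^{-1}e^{\xi S_n\psi-n(p(\xi)-p(0))}\dd\mu_\phi.
\end{equation}
Let $G_n$ be the distribution function of $(S_n\psi-n\alpha)/(v\sqrt n)$ under
$\nu_n$. Let $H_n$ be the function with $H_n(-\infty)=0$ and
\[
H_n'(y)=\frac{e^{-y^2/2}}{\sqrt{2\pi}}
\Bigl(1+\frac{a_ny+b(y^3-3y)}{\sqrt n}\Bigr),\qquad
a_n=\frac{\kappa_n'(\xi)}{v\kappa_n(\xi)},\quad b=\frac{p'''(\xi)}{6v^3}.
\]
By Lemma~\ref{lem:quasi} and Cauchy's estimates, $a_n$ and $b$ are real and
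bounded uniformly in $n$ and $\alpha$.

\begin{proposition}\label{prop:Edge}
For $\delta$ as in Theorem~\ref{thm:B}, we have
$\sup|G_n-H_n|=O(n^{-1/2-\delta})$, uniformly in $\alpha\in J$.
\end{proposition}

\begin{proof}
Write $t=\tau/(v\sqrt n)$. We have
$\widehat H_n(\tau)=e^{-\tau^2/2}\bigl(1+n^{-1/2}(a_ni\tau+b(i\tau)^3)\bigr)$.
Choose $t_0>0$ small. For $|t|\le t_0$, \eqref{eq:quasi} gives
\[
\widehat G_n(\tau)=e^{-\tau^2/2+w}\,\frac{\kappa_n(\xi+it)}{\kappa_n(\xi)},
\qquad w=n\bigl(p(\xi+it)-p(\xi)-it\alpha\bigr)+\frac{\tau^2}2.
\]
By Taylor's formula, $w=b(i\tau)^3n^{-1/2}+O(\tau^4/n)$, and
$|w|\le C|\tau|^3n^{-1/2}\le\tau^2/4$ if $t_0$ is small enough. The quotient is
bounded and equals $1+a_ni\tau n^{-1/2}+O(\tau^2/n)$. Using
$|e^w-1-w|\le|w|^2e^{|w|}$, we obtain
\[
|\widehat G_n(\tau)-\widehat H_n(\tau)|\le Cn^{-1}(\tau^2+\tau^6)e^{-\tau^2/4},
\qquad|t|\le t_0.
\]

For $t_0\le|t|\le n^\delta$, the function $\widehat H_n$ is exponentially small
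in $n$. By Proposition~\ref{prop:key},
\[
|\widehat G_n(\tau)|=\frac1{\kappa_n(\xi)}
\Bigl|\int u_\varphi\,\NN_t^n(u_\phi/u_\varphi)\dd m_\phi\Bigr|
\le C\exp\Bigl(-\frac{c\,n^{1-K\delta}}{\log n}\Bigr).
\]
Since $K\delta<1$, this decays faster than any power of $n$. Now apply
\eqref{eq:Esseen} with $\tau_0=vn^{1/2+\delta}$. The integral is $O(1/n)$, and
the remaining term is $O(n^{-1/2-\delta})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $U\subseteq\R$ be an interval and put
$g(y)=\one_U(v\sqrt n\,y)e^{-\xi v\sqrt n\,y}$. By \eqref{eq:tilt},
\[
\mu_\phi\{S_n\psi-n\alpha\in U\}=\kappa_n(\xi)e^{-nI(\alpha)}\int g\dd G_n.
\]
The sets $\{g>s\}$ with $s>0$ are intervals. Integrating over $s$ and using
Proposition~\ref{prop:Edge}, we get, for bounded $g$,
\begin{equation}\label{eq:transfer}
\int g\dd G_n=\int gH_n'\dd y+O\bigl(\|g\|_\infty n^{-1/2-\delta}\bigr).
\end{equation}
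Also $\kappa_n(\xi)=\kappa(1+O(\theta^n))$, by Lemma~\ref{lem:quasi}.

(i) Take $U=[0,\infty)$ if $\xi\ge0$ and $U=(-\infty,0]$ if $\xi<0$. Then
$\|g\|_\infty=1$. Put $\lambda=|\xi|v\sqrt n$. The Gaussian part of $H_n'$
contributes $M(\lambda)$ to \eqref{eq:transfer}, and the correction contributes
$O(n^{-1/2}(1+\lambda)^{-1})$. Since $M(\lambda)\ge c/(1+\lambda)$, the relative
error is
\[
O\bigl(n^{-1/2}+(1+\lambda)n^{-1/2-\delta}\bigr)=O(n^{-1/2}+|\xi|n^{-\delta}).
\]
Formula \eqref{eq:BR} follows from
$M(\lambda)=(\sqrt{2\pi}\lambda)^{-1}(1+O(\lambda^{-2}))$ as $\lambda\to\infty$.

(ii) Here $g$ is uniformly bounded and is supported where $y=O(n^{-1/2})$. On
that range $H_n'(y)=(2\pi)^{-1/2}+O(1/n)$. Substitute $s=v\sqrt n\,y$ in
\eqref{eq:transfer}.
\end{proof}

\subsection{Optimality of the error term}\label{sub:proofC}

We build a potential whose values lie on a fine lattice outside a very small set.

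\begin{proof}[Proof of Theorem~\ref{thm:C}]
\emph{Step 1: the potential.} The finite set $\post f$ contains a periodic orbit
$\Gamma$. Choose $0<r<\max d(\cdot,\Gamma)$ and put
$h=\min\{1,d(\cdot,\Gamma)/r\}$. Let $\mu_0$ be the equilibrium state of the zero
potential, and let $\zeta=h_*\mu_0$. For a closed interval $V$, let $V^*$ be the
concentric open interval of three times the length.

Put $L=2^q$ and $\mathcal V_0=\{[0,1]\}$. Given $V\in\mathcal V_m$, divide it
into $L$ equal closed intervals $V_k$. The $V_k^*$ lie in $V^*$ and cover each
point at most three times. So two of them have total $\zeta$-measure at most
$(6/L)\zeta(V^*)$. Keep the corresponding two $V_k$, and let $\mathcal V_{m+1}$
consist of all the intervals kept. Then
\begin{equation}\label{eq:Cantor}
\sum_{V\in\mathcal V_m}\zeta(V^*)\le(6/L)^m.
\end{equation}
Let $D$ be the distribution function of the non-atomic probability measure that
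gives mass $2^{-m}$ to each member of $\mathcal V_m$. It increases by at most
$2^{1-m}$ on an interval of length $L^{-m}$, so it is H\"older continuous with
exponent $1/q$. Define
\[
\phi=\psi=\varepsilon\,D\circ h,\qquad
\varepsilon=\frac{\log(4/3)\log\Lambda}{\log L}.
\]
Then $\phi\in C^{0,1/q}(S^2,d)$ and $0\le\phi\le\varepsilon$. Outside
$B_m=h^{-1}(\bigcup\mathcal V_m)$, the values of $\phi$ lie in
$\varepsilon2^{-m}\Z$. We have $\int\phi\dd\mu_\Gamma=0$. On the other hand,
$\int\phi\dd\mu_0>0$, because $\phi=\varepsilon$ on a non-empty open set. So
$\phi$ is not co-homologous to a constant.

\smallskip
\emph{Step 2: the sets $B_m$ are rarely visited.} Let
$\mathcal A=(\deg f)^{-1}\LL_0$. Since $\mathcal A1=1$, we have $\mu_0=m_0$ and
$\mathcal A^*\mu_0=\mu_0$. By full support, every $\ell$-tile $X$ satisfies
\[
\mu_0(\inte X)\ge(\deg f)^{-\ell}\mu_0\bigl(\inte f^\ell(X)\bigr)
\ge c(\deg f)^{-\ell}.
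\]
Let $\ell\ge0$ be the least integer with $C_0\Lambda^{-\ell}<rL^{-m}$. Then
$e^{\varepsilon\ell}\le C(4/3)^m$. Every $\ell$-tile meeting $B_m$ lies in
$h^{-1}(\bigcup_{V\in\mathcal V_m}V^*)$. By \eqref{eq:Cantor}, there are at most
$C(6/L)^m(\deg f)^\ell$ such tiles. Lemma~\ref{lem:count} now gives
\[
\|\mathcal A^\ell\one_{B_m}\|_\infty\le C(6/L)^m.
\]

Take $\alpha=\alpha_*$, so that $\xi=-1$ and $\phi+\xi\psi=0$, and let $\nu_n$ be
as in \eqref{eq:tilt}. For bounded Borel $g\ge0$, the identity
$\LL_\phi^*m_\phi=e^{p(0)}m_\phi$ and \eqref{eq:Pbounds} give
\[
\int g\dd\nu_n=\kappa_n(-1)^{-1}\int\mathcal A^n(gu_\phi)\dd m_\phi,\qquad
\int g\dd m_\phi\le e^{\varepsilon\ell}\int\mathcal A^\ell g\dd m_\phi.
\]
Therefore, for $0\le j<n$,
\[
\nu_n(f^{-j}(B_m))\le C\int\mathcal A^{n-j}\one_{B_m}\dd m_\phi
\le Ce^{\varepsilon\ell}\|\mathcal A^\ell\one_{B_m}\|_\infty\le C_2\,(8/L)^m,
\]
with $C_2$ independent of $j$, $n$, and $m$.

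\smallskip
\emph{Step 3: a large atom.} Let $n=n_m=\lfloor2^{(q-3)m}/(4C_2)\rfloor$, with
$m$ large. By Step~2, $S_n\phi\in\varepsilon2^{-m}\Z$ with $\nu_n$-probability at
least $3/4$. By Proposition~\ref{prop:Edge},
$|S_n\phi-n\alpha_*|\le2v\sqrt n$ with $\nu_n$-probability at least $3/4$. This
range contains at most $C2^m\sqrt n$ lattice points. So there is
$\alpha_m=\alpha_*+O(n^{-1/2})$ with
\[
\nu_n\{S_n\phi=n\alpha_m\}\ge c\,2^{-m}n^{-1/2}.
\]
By \eqref{eq:tilt}, and by \eqref{eq:Legendre} with $s=-1$,
\[
\mu_\phi\{S_n\phi=n\alpha_m\}
\ge c\,2^{-m}n^{-1/2}e^{n(\alpha_m+p(-1)-p(0))}
\ge c\,2^{-m}n^{-1/2}e^{-nI(\alpha_m)}.
\]
By \eqref{eq:BR}, $\mu_\phi(E_n(\alpha_m))\le Cn^{-1/2}e^{-nI(\alpha_m)}$. Since
$2^{-m}\ge c\,n^{-1/(q-3)}$, the stated inequality follows.

Finally, $\mu_\phi\{S_n\phi=n\alpha_m\}$ is the jump of the function
$\alpha\mapsto\mu_\phi(E_n(\alpha))$ at $\alpha_m$. A continuous approximation
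with uniform relative error $\epsilon_n\le1/2$ would bound this jump by
$4\epsilon_n\mu_\phi(E_n(\alpha_m))$. Hence
$\epsilon_{n_m}\ge c\,n_m^{-1/(q-3)}$ for all large $m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR} R.R. Bahadur and R. Ranga Rao, On deviations of the sample mean,
\emph{Ann. Math. Statist.} 31 (1960), 1015--1027.

\bibitem{BD} F. Bianchi and T.-C. Dinh, Equilibrium states of endomorphisms of
$\mathbb P^k$ II: spectral stability and limit theorems, arXiv:2204.02856.

\bibitem{BM} M. Bonk and D. Meyer, \emph{Expanding Thurston maps}, Math. Surveys
Monogr. 225, Amer. Math. Soc., 2017.

\bibitem{DPTUZ} T. Das, F. Przytycki, G. Tiozzo, M. Urba\'nski, and A. Zdunik,
Thermodynamic formalism for coarse expanding dynamical systems,
\emph{Comm. Math. Phys.} 384 (2021), 165--199.

\bibitem{Do} D. Dolgopyat, Prevalence of rapid mixing in hyperbolic flows,
\emph{Ergodic Theory Dynam. Systems} 18 (1998), 1097--1114.

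\bibitem{DH1} D. Dolgopyat and Y. Hafouta, A Berry--Esseen theorem and Edgeworth
expansions for uniformly elliptic inhomogeneous Markov chains, arXiv:2111.03738.

\bibitem{DH2} D. Dolgopyat and Y. Hafouta, Local limit theorems for expanding
maps, arXiv:2407.08690.

\bibitem{Ek} I. Ekeland, On the variational principle,
\emph{J. Math. Anal. Appl.} 47 (1974), 324--353.

\bibitem{FH} K. Fernando and P. Hebbar, Higher order asymptotics for large
deviations -- Part I, arXiv:1811.06793.

\bibitem{HP} P. Ha\"issinsky and K.M. Pilgrim, Coarse expanding conformal
dynamics, \emph{Ast\'erisque} 325 (2009).

\bibitem{Is} R.B. Israel, \emph{Convexity in the theory of lattice gases},
Princeton Univ. Press, 1979.

\bibitem{Ka} T. Kato, \emph{Perturbation theory for linear operators}, 2nd ed.,
Springer, 1976.

\bibitem{Li15} Z. Li, Weak expansion properties and large deviation principles
for expanding Thurston maps, \emph{Adv. Math.} 285 (2015), 515--567.

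\bibitem{Li18} Z. Li, Equilibrium states for expanding Thurston maps,
\emph{Comm. Math. Phys.} 357 (2018), 811--872.

\bibitem{LS2} Z. Li and X. Shi, Thermodynamic formalism for subsystems of
expanding Thurston maps II, arXiv:2404.07247.

\bibitem{LSent} Z. Li and X. Shi, Entropy density and large deviation principles
without upper semi-continuity of entropy, preprint, 2024.

\bibitem{LS3} Z. Li and X. Shi, Counting prime orbits in shrinking intervals for
expanding Thurston maps, arXiv:2511.22601.

\bibitem{LSZ} Z. Li, X. Shi, and Y. Zhang, Thermodynamic formalism for subsystems
of expanding Thurston maps and large deviations asymptotics, arXiv:2312.15822.

\bibitem{LZa} Z. Li and T. Zheng, Prime orbit theorems for expanding Thurston
maps: Dirichlet series and orbifolds, arXiv:2312.05514.

\bibitem{LZb} Z. Li and T. Zheng, Prime orbit theorems for expanding Thurston
maps: Latt\`es maps and split Ruelle operators, arXiv:2312.06688.

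\bibitem{PS} V. Petkov and L. Stoyanov, Sharp large deviations for some
hyperbolic systems, arXiv:1206.2013.

\bibitem{Pe} V.V. Petrov, \emph{Sums of independent random variables}, Springer,
1975.

\bibitem{PoS} M. Pollicott and R. Sharp, Large deviations, fluctuations and
shrinking intervals, \emph{Comm. Math. Phys.} 290 (2009), 321--334.

\bibitem{PU} F. Przytycki and M. Urba\'nski, \emph{Conformal fractals: ergodic
theory methods}, Cambridge Univ. Press, 2010.

\bibitem{Wa} P. Walters, \emph{An introduction to ergodic theory}, Springer,
1982.

\end{thebibliography}

\end{document}
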